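\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumerate,geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hilb}{Hilb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
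\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{introthm}{Theorem}

\title[Local curves, the Brownian sphere, and quantum Painlev\'e I]{Refined topological strings on local curves, the Brownian sphere, and quantum Painlev\'e I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical behavior of the refined topological string on
\[
X_p=\operatorname{Tot}\bigl(\calO_{\bbP^1}(p-1)\oplus\calO_{\bbP^1}(-p-1)\bigr),\qquad p\geq2 .
\]
The two-parameter free energy has a double-scaling limit, both order by order and as an analytic function. The limit is independent of $p$. It is given by the joint Laplace transform of three functionals of the Brownian snake that codes the Brownian sphere: the area, the total distance to the base point, and a self-intersection local time.
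We identify the limit with the Borel sum of the free energy of the quantum Painlev\'e I equation, for every ratio of the two parameters, and we construct a positive solution of that equation.
We also obtain a bivariate limit law for refined BPS invariants of large degree, and an identity in law for the Brownian snake.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Two-dimensional pure gravity has two mathematical descriptions. One is a divergent sum over all genera, whose second derivative solves the first Painlev\'e equation~\cite{DGZ95}. The other is a random metric space, the Brownian sphere~\cite{LG13,Mie13}, which is a limit of planar maps and so involves genus zero alone. The genus expansion has a deformation with two parameters $\ep_1,\ep_2$, the undeformed case being $\ep_1+\ep_2=0$. This deformation is governed by the quantum Painlev\'e I equation, a time-dependent Schr\"odinger equation with cubic potential. Equations of this kind arise for $\beta$-ensembles and for conformal blocks of central charge $1+6(\ep_1+\ep_2)^2/\ep_1\ep_2$; see~\cite{ACDKV12,Rum14}. The associated formal series have recently been studied in~\cite{BST25,IILZ25,RAD26}.

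In topological string theory, pure gravity appears through the local curves
\[
X_p=\operatorname{Tot}\bigl(\calO_{\bbP^1}(p-1)\oplus\calO_{\bbP^1}(-p-1)\bigr),\qquad p\geq2 .
\]
Caporaso--Griguolo--Mari\~no--Pasquetti--Seminara~\cite{CGMPS07} predicted that the leading singularities of the Gromov--Witten potentials of $X_p$ assemble into the Painlev\'e I series. Eynard~\cite{Eyn08} computed these potentials by topological recursion. The prediction was confirmed by Mari\~no (see~\cite[Section~4]{GXZ26}) and by Guo--Xu--Zhang~\cite{GXZ26}, who also treated the open sector. These results concern the unrefined theory, and the limit is taken one genus at a time.

In this paper, we take the double-scaling limit of the \emph{refined} partition function, without expanding it. The limit is an integral over Brownian spheres, and its expansion is the quantum Painlev\'e I series. Thus the genus-zero random geometry determines the perturbative theory in every genus and at every central charge, and it provides the sum of the divergent series.

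\subsection{Main results}
Fix $p\geq2$ and put
\[
N=p^2,\qquad Q_c=\frac{(N-1)^{N-1}}{N^N},\qquad c_p=\Bigl(\frac{N(N-1)}{9}\Bigr)^{1/4}.
\]
The point $Q_c$ is the critical point of~\cite{CGMPS07,GXZ26}. We define the refined partition function of $X_p$ by its instanton sum (cf.~\cite{CDP12}),
\[
Z_p(Q;q_1,q_2)\coloneqq\sum_{d\geq0}(-Q)^d\,\chi\bigl(\Hilb^d(\bbC^2),\calO(p)\bigr).
\]
Here $\calO(1)$ is the determinant of the tautological bundle, and $q_1,q_2$ are the torus weights of the coordinate functions. The refined BPS invariants $\Omega_d(q_1,q_2)$ are defined by
\begin{equation}\label{equ:BPS}
\log Z_p=-\sum_{d,r\geq1}\frac{\varsigma_{d,r}}{r}\,
\frac{\Omega_d(q_1^r,q_2^r)\,Q^{dr}}{(1-q_1^r)(1-q_2^r)},
\qquad \varsigma_{d,r}\coloneqq(-1)^{(p+1)d(r-1)}.
\end{equation}

Let $(W_s)_{0\leq s\leq\sigma}$ be the Brownian snake under its excursion measure $\bbN_0$, and let $\bbE$ denote expectation given $\sigma=1$ (see Section~\ref{subsec:snake}). Each $W_s$ is a real path. We write $\wh W_s$ for its endpoint and $\lambda(W_s)$ for its local time at the level $\wh W_s$. With $W_*=\min_s\wh W_s$, we set
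\begin{equation}\label{equ:functionals}
\Lambda\coloneqq3\int_0^\sigma\lambda(W_s)\,\rd s,
\qquad
D\coloneqq\int_0^\sigma(\wh W_s-W_*)\,\rd s .
\end{equation}
The Brownian sphere coded by $W$ has area $\sigma$, and $D$ is the integral of the distance to its base point~\cite{LG13}.

The first theorem describes the BPS invariants of large degree.

\begin{introthm}[Theorem~\ref{thm:law}]\label{thm:A}
Locally uniformly in $(z_1,z_2)\in\bbC^2$,
\[
\lim_{d\to\infty}
\frac{\Omega_d\bigl(e^{-z_1/(c_pd^{5/4})},e^{-z_2/(c_pd^{5/4})}\bigr)}{\Omega_d(1,1)}
=\bbE\bigl[e^{-z_1\Lambda-z_2D}\bigr].
\]
In particular, the pairs $(\Lambda,D)$ and $(D,\Lambda)$ have the same law.
\end{introthm}

The last assertion comes from exchanging the coordinates of $\bbC^2$. We know no probabilistic proof of it.

The second theorem gives the double-scaling limit. For $\re\tau>0$ and $\re\ep_i\geq0$, let
\begin{equation}\label{equ:u}
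u(\tau;\ep_1,\ep_2)\coloneqq\bbN_0\bigl[1-e^{-\tau\sigma-\ep_1\Lambda-\ep_2D}\bigr].
\end{equation}
Its Taylor series in $\ep_1,\ep_2$ is
\begin{equation}\label{equ:uhat}
\wh u=\sum_{k\geq0}\frac{(-1)^{k-1}\,\Gamma\bigl(\frac{5k-2}{4}\bigr)}{2\sqrt{2\pi}\,k!}\,
\bbE\bigl[(\ep_1\Lambda+\ep_2D)^k\bigr]\,\tau^{(2-5k)/4}.
\end{equation}

\begin{introthm}[Theorem~\ref{thm:ds} and Proposition~\ref{prop:Borel}]\label{thm:B}
Set
\begin{equation}\label{equ:scaling}
Q=Q_c\,e^{-\delta^4\tau},\qquad q_i=e^{-\delta^5\ep_i/c_p}.
\end{equation}
If $\tau,\ep_1,\ep_2$ have positive real parts, then
\[
\lim_{\delta\downarrow0}\partial_\tau^3\log Z_p=\frac{2}{3\ep_1\ep_2}\,\partial_\tau u .
\]
The same limit holds order by order in $\ep_1,\ep_2$, with $\wh u$ in place of $u$.
For every $(\ep_1,\ep_2)\in\bbC^2$, the series $\tau^{-1/2}\wh u$ in $\tau^{-5/4}$ is Borel summable in an open arc of directions. If $\re\ep_i\geq0$, its sum in the positive direction is $\tau^{-1/2}u$.
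\end{introthm}

The third theorem identifies the limit. We write the quantum Painlev\'e I equation as
\begin{equation}\label{equ:qPI}
3\ep_1\ep_2\,\partial_\tau\Psi=\Bigl(\frac92\ep_1^2\,\partial_x^2-\frac43x^3+2\tau x\Bigr)\Psi .
\end{equation}
Up to normalization, it has a unique WKB solution $\wh\Psi$ that is regular at the node of the spectral curve of pure gravity, on a chosen sheet (see Section~\ref{subsec:formal}). The closed free energy is read off from this wave function at $x=\infty$.

\begin{introthm}[Theorems~\ref{thm:formal} and~\ref{thm:exact}]\label{thm:C}
Coefficientwise in $\ep_1,\ep_2$,
\[
\lim_{x\to+\infty}\partial_\tau^2\log\wh\Psi=\frac{2\,\wh u}{3\ep_1\ep_2}.
\]
For all $\ep_1,\ep_2>0$, Equation~\eqref{equ:qPI} has a positive solution $\Psi$ on $\{x>0,\ \tau>0\}$, given by explicit integrals over the Brownian snake, such that
\[
\lim_{x\to+\infty}\partial_\tau^2\log\Psi=\frac{2\,u}{3\ep_1\ep_2}.
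\]
\end{introthm}

By~\eqref{equ:uhat}, every coefficient of the quantum Painlev\'e I free energy is therefore a mixed moment of $(\Lambda,D)$ times an explicit factor. The perturbative limit of~\cite{CGMPS07,GXZ26} is the restriction to $\ep_1+\ep_2=0$; see Remark~\ref{rem:unrefined}.

Several ingredients come from earlier work. The infinite quiver of Section~\ref{sec:trees} was introduced by Mozgovoy~\cite{Moz16} for twisted Higgs bundles on $\bbP^1$. We use the basis of sections found by Cavey~\cite{Cav22} and the positivity theorem of Efimov~\cite{Efi12}. The passage from quiver series to trees follows Reineke~\cite{Rei05,Rei12}, and the convergence of labeled trees is due to Marckert~\cite{Mar08}. In the unrefined case, the Painlev\'e I constants were already known to be moments of snake functionals, through the work of Chassaing--Janson~\cite{CJ04} and Chapuy~\cite{Cha10}. The link between trees and cubic field theory behind Section~\ref{sec:qPI} is in the spirit of Cardy's work on directed animals~\cite{Car82}. To our knowledge, the two-parameter statements above are new.

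\subsection{Outline of the paper}
Section~\ref{sec:trees} expresses the BPS invariants through labeled trees. Section~\ref{sec:law} determines their large degree limit, and Section~\ref{sec:ds} deduces the double-scaling limit and Borel summability. In Section~\ref{sec:qPI}, we show that the snake and the quantum Painlev\'e I equation lead to the same Schwinger--Dyson equations, and we prove Theorem~\ref{thm:C}. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\section{The refined partition function and labeled trees}\label{sec:trees}

We first write $Z_p$ as the generating series of a symmetric quiver. A $q$-difference equation for this series then leads to a sum over trees. We use the notation $[n]_q=(1-q^n)/(1-q)$ and $(q)_n=\prod_{j=1}^n(1-q^j)$.

\subsection{An infinite symmetric quiver}
Localization on the Hilbert scheme gives
\[
Z_p=\sum_{\mu}(-Q)^{|\mu|}\prod_{\square\in\mu}
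\frac{(q_1^{a}q_2^{l})^p}{(1-q_1^{a+1}q_2^{-l})(1-q_1^{-a}q_2^{l+1})},
\]
where $\mu$ runs over partitions and $a,l$ are the arm and leg lengths of $\square$. Hence each $\Omega_d$ is a rational function, symmetric in $q_1,q_2$. At $q_1q_2=1$, the sum is the Gromov--Witten partition function of $X_p$ in~\cite[Section~1.3]{GXZ26}.

For $m,m'\in\bbZ$, let $C_{mm'}=\max(p-|m-m'|,0)$. For a finitely supported $\gamma\colon\bbZ\to\bbZ_{\geq0}$, put $|\gamma|=\sum_m\gamma_m$ and
\[
e(\gamma)\coloneqq p\sum_m\binom{\gamma_m}{2}+\sum_{m<m'}C_{mm'}\gamma_m\gamma_{m'},
\qquad
\calH(\bx)\coloneqq\sum_\gamma q_1^{e(\gamma)}\prod_m\frac{(-x_m)^{\gamma_m}}{(q_1)_{\gamma_m}} .
\]

\begin{lemma}\label{lem:nahm}
The series $Z_p$ is obtained from $\calH$ by setting $x_m=Qq_2^m$ for $m\geq0$ and $x_m=0$ for $m<0$.
\end{lemma}

\begin{proof}
The higher cohomology of $\calO(p)$ vanishes~\cite{Hai02}. By~\cite[Section~3]{Cav22}, its sections have a basis of weight vectors indexed by the integer sequences $0\leq m_1\leq\dots\leq m_d$ and $k_1,\dots,k_d$ such that
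\[
k_j\geq\sum_{i<j}C_{m_im_j},\qquad k_{j+1}\geq k_j+p\quad\text{if }m_{j+1}=m_j .
\]
The corresponding weight is $q_1^{\sum k_j}q_2^{\sum m_j}$. Let $\gamma_m=\#\{j:m_j=m\}$. The lower bounds for the $k_j$ add up to $e(\gamma)$. The only constraint on the excesses over these bounds is that they are nonnegative and increase weakly within each block of equal $m_j$. Summing over them gives $\prod_m(q_1)_{\gamma_m}^{-1}$.
\end{proof}

Let $\mathsf V_d$ be the set of $\gamma$ with $|\gamma|=d$ and $\min\operatorname{supp}\gamma=0$. For any $\gamma\neq0$, we set $b(\gamma)=\sum_m(m-\min\operatorname{supp}\gamma)\gamma_m$.

\begin{proposition}\label{prop:positive}
There are polynomials $\omega_\gamma\in\bbZ_{\geq0}[q_1]$, invariant under translation of $\gamma$, such that
\begin{equation}\label{equ:logH}
\log\calH=-\sum_{\gamma\neq0}\sum_{r\geq1}\frac{\varsigma_{|\gamma|,r}}{r}\,\frac{\omega_\gamma(q_1^r)}{1-q_1^r}\,\bx^{r\gamma}.
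\end{equation}
Moreover, $\Omega_d$ is a polynomial, and
\begin{equation}\label{equ:Pd}
P_d\coloneqq[d]_{q_2}\,\Omega_d=\sum_{\gamma\in\mathsf V_d}\omega_\gamma(q_1)\,q_2^{b(\gamma)}\in\bbZ_{\geq0}[q_1,q_2].
\end{equation}
\end{proposition}

\begin{proof}
For a finite symmetric quiver with Euler form $\chi$, Efimov~\cite[Corollary~4.1]{Efi12} proved that
\[
\sum_\gamma\frac{(-q^{1/2})^{\chi(\gamma,\gamma)}\bx^\gamma}{\prod_m(q)_{\gamma_m}}
=\prod_{\gamma\neq0}\prod_{k\in\bbZ}\prod_{j\geq0}\bigl(1-q^{j+k/2}\bx^\gamma\bigr)^{(-1)^{k-1}c_{\gamma,k}}
\]
with $c_{\gamma,k}\in\bbZ_{\geq0}$. For each $\gamma$, only finitely many $k$ occur, and they satisfy $k\equiv\chi(\gamma,\gamma)\pmod 2$. We apply this to the finite full subquivers of the quiver with $C_{mm'}$ arrows from $m$ to $m'$. Here $\chi(\gamma,\gamma)\equiv(p+1)|\gamma|\pmod2$. Take logarithms, put $q=q_1^{-1}$, and replace $x_m$ by $(-q_1^{-1/2})^{p+1}x_m$. This gives~\eqref{equ:logH} with
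\[
\omega_\gamma=\sum_kc_{\gamma,k}\,q_1^{1-(k+(p+1)|\gamma|)/2}\in\bbZ_{\geq0}[q_1^{\pm1}].
\]
The coefficients of $\log\calH$ are regular at $q_1=0$, so induction on $|\gamma|$ excludes negative powers.

If two consecutive points of $\operatorname{supp}\gamma$ differ by at least $p$, then the restriction of $\calH$ to this support factors, and $\omega_\gamma=0$. Thus the sum in~\eqref{equ:Pd} is finite. Under the substitution of Lemma~\ref{lem:nahm}, the translates of $\gamma\in\mathsf V_d$ contribute $Q^dq_2^{b(\gamma)}/(1-q_2^d)$. Comparison with~\eqref{equ:BPS} proves~\eqref{equ:Pd}. The denominator of $\Omega_d$ divides $[d]_{q_2}$ and, by symmetry, $[d]_{q_1}$. Hence $\Omega_d$ is a polynomial, as is also known from~\cite{MO19}.
\end{proof}

\subsection{The tree formula}
Let $s_1,\dots,s_N$ be the $N$ differences $i-j$ with $1\leq i,j\leq p$, ordered so that $s_N=0$. The value $m'-m$ occurs $C_{mm'}$ times in this list.

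A \emph{tree} is a finite set of words in the letters $1,\dots,N$ that is closed under taking prefixes. For a word $v=j_1\cdots j_h$ with prefixes $v_r=j_1\cdots j_r$, we define the label $\ell(v)=s_{j_1}+\dots+s_{j_h}$ and
\[
\sfa(v)\coloneqq\#\bigl\{(r,i):1\leq r\leq h,\ j_r<i\leq N,\ \ell(v_{r-1})+s_i=\ell(v)\bigr\}.
\]
For a nonempty tree $T$, let
\[
A(T)\coloneqq\sum_{v\in T}\sfa(v),\qquad B(T)\coloneqq\sum_{v\in T}\bigl(\ell(v)-\min_T\ell\bigr).
\]
Let $k(T)$ be the number of words in $T$ that use only the letter $N$, including the empty word. Finally, set
\[
\Theta_d\coloneqq\sum_{|T|=d}\frac{q_1^{A(T)}q_2^{B(T)}}{k(T)},\qquad
\wt P_d\coloneqq\sum_{\gamma\in\mathsf V_d}\Bigl(\sum_m[\gamma_m]_{q_1}\Bigr)\omega_\gamma(q_1)\,q_2^{b(\gamma)} .
\]

\begin{proposition}\label{prop:tree}
For $d\geq1$, we have
\[
\Theta_d(q_1,q_2)=\sum_{r\mid d}\frac{\varsigma_{d/r,r}}{r}\,\wt P_{d/r}(q_1^r,q_2^r).
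\]
\end{proposition}

\begin{proof}
Let $\mathsf t_m$ multiply $x_m$ by $q_1$, and put $Y_m=\mathsf t_m\calH/\calH$. Increasing $\gamma_m$ by one increases $e(\gamma)$ by $\sum_{m'}C_{mm'}\gamma_{m'}$. Hence
$\mathsf t_m\calH-\calH=x_m\,\mathsf t_{m+s_1}\cdots\mathsf t_{m+s_N}\calH$.
After division by $\calH$, the right-hand side telescopes:
\[
Y_m=1+x_m\prod_{j=1}^N\bigl(\mathsf t_{m+s_{j+1}}\cdots\mathsf t_{m+s_N}Y_{m+s_j}\bigr).
\]
This recursion determines the $Y_m$. Decomposing a tree at its root shows that
\[
Y_m=1+\sum_{T\neq\varnothing}q_1^{A(T)}\prod_{v\in T}x_{m+\ell(v)} .
\]
Since $s_N=0$, the recursion has the form $Y_0=1+\Pi\,Y_0$, and $\Pi^k$ is the contribution of the trees with $k(T)=k$. Therefore $\log Y_0=\sum_k\Pi^k/k$ is the same sum over nonempty trees, with the weight $1/k(T)$. On the other hand, \eqref{equ:logH} gives
\[
\log Y_0=\sum_{\gamma,r}\frac{\varsigma_{|\gamma|,r}}{r}\,[\gamma_0]_{q_1^r}\,\omega_\gamma(q_1^r)\,\bx^{r\gamma}.
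\]
We apply the linear map $\bx^\gamma\mapsto q_2^{b(\gamma)}$ to the terms of degree $d$ and group the $\gamma$ into translation classes.
\end{proof}

We write $\|P\|$ for the sum of the absolute values of the coefficients of $P$, and we put $\kappa_p=(2\pi N(N-1))^{-1/2}$.

\begin{corollary}\label{cor:size}
The polynomials $\Theta_d,\wt P_d,P_d,\Omega_d$ have degree $O(d^2)$, and
\[
\|\wt P_d-\Theta_d\|=O(Q_c^{-d/2}),\qquad\|\Omega_d\|=O(Q_c^{-d}),
\]
\[
d^2\,\Omega_d(1,1)=\wt P_d(1,1)\sim\Theta_d(1,1)\sim\kappa_p\,d^{-3/2}Q_c^{-d}.
\]
\end{corollary}

\begin{proof}
Let $t_d$ be the number of trees with $d$ vertices. The series $Y=\sum_{d\geq0}t_dQ^d$ satisfies $Y=1+QY^N$, so Lagrange inversion gives
\begin{equation}\label{equ:counts}
t_d=\frac{1}{(N-1)d+1}\binom{Nd}{d},\qquad\Theta_d(1,1)=[Q^d]\log Y=\frac1{Nd}\binom{Nd}{d}\leq Q_c^{-d}.
\end{equation}
We have $A(T),B(T)=O(|T|^2)$ and $Q_c<1/4$. By Proposition~\ref{prop:tree} and induction, $\deg\wt P_d=O(d^2)$ and $\|\wt P_d\|\leq2Q_c^{-d}$. The terms with $r\geq2$ then give the bound on $\wt P_d-\Theta_d$, and Stirling's formula gives the asymptotics. In the expansion $\Omega_d=(1-q_2)P_d\sum_{j\geq0}q_2^{jd}$, only $O(d)$ values of $j$ affect the coefficients up to degree $\deg\Omega_d$. Thus $\|\Omega_d\|\leq Cd\,\|P_d\|=C\|\wt P_d\|$.
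\end{proof}

\section{The large degree limit}\label{sec:law}

In this section, we prove that the statistics $A$ and $B$ of a large random tree converge jointly to $\Lambda$ and $D$. The main point is to compare $\sfa(v)$ with a local time.

\subsection{The Brownian snake}\label{subsec:snake}
We follow~\cite{LG99}. Under $\bbN_y$, the lifetime process $(\zeta_s)_{0\leq s\leq\sigma}$ is distributed according to It\^o's measure of positive Brownian excursions, normalized by
\[
\bbN_y(\sigma\in\rd t)=\frac{\rd t}{2\sqrt{2\pi}\,t^{3/2}},\qquad\text{so that}\qquad\bbN_y[1-e^{-\tau\sigma}]=\sqrt{\tau/2}.
\]
Given $\zeta$, each $W_s$ is a Brownian path from $y$ of duration $\zeta_s$. Two paths $W_s,W_{s'}$ agree up to time $\min_{[s,s']}\zeta$ and evolve independently afterwards.

If a path $\alpha$ with endpoint $\wh\alpha$ has a continuous occupation density $L_\alpha$, we put $\lambda(\alpha)=L_\alpha(\wh\alpha)$. This defines $\lambda(W_s)$ for almost every $s$. By scaling, the law of $(\Lambda,D,W_*)$ under $\bbN_0$ given $\sigma=t$ is that of $(t^{5/4}\Lambda,t^{5/4}D,t^{1/4}W_*)$ given $\sigma=1$.

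\begin{lemma}\label{lem:moments}
We have $\bbE[\Lambda^k]\leq C^k\,\Gamma(1+3k/4)$ for all $k\geq1$.
\end{lemma}

\begin{proof}
By time reversal and L\'evy's theorem, the conditional law of $\lambda(W_s)$ given $\zeta$ is that of $\sqrt{\zeta_s}\,|\mathcal N|$, where $\mathcal N$ is a standard Gaussian. Jensen's inequality gives $\bbE[\Lambda^k]\leq3^k\,\bbE|\mathcal N|^k\,\bbE[(\max\zeta)^{k/2}]$. The claim follows because $\max\zeta$ has Gaussian tails.
\end{proof}

\subsection{Estimates along an ancestral line}
For a symmetric probability measure $\mu$ on $\bbZ\cap[-\rho,\rho]$ and a word $v$ of length $h$, we set
\[
\sfa_\mu(v)\coloneqq\frac{N-1}{2}\sum_{r=1}^h\mu\bigl(\ell(v)-\ell(v_r)\bigr).
\]

\begin{lemma}\label{lem:walk}
Let $v$ be a uniform word of length $h$. There are constants $C,b_0>0$, depending only on $p$, such that for $\rho\geq1$ and $0<b\leq b_0$,
\[
\bbE\bigl[(\sfa(v)-\sfa_\mu(v))^2\bigr]\leq C\sqrt h\,\bigl(\rho+\log(h+1)\bigr),
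\qquad
\bbE\bigl[e^{b\,\sfa(v)}\bigr]\leq2^{1+Cb^2h}.
\]
\end{lemma}

\begin{proof}
The sequence $S_k=\ell(v)-\ell(v_{h-k})$ is a random walk. Its steps have the characteristic function $|p^{-1}\sum_{j=1}^pe^{\sqrt{-1}j\xi}|^2$, which is at most $e^{-c\xi^2}$ on $[-\pi,\pi]$. In particular,
\begin{equation}\label{equ:LLT}
\sup_z\Pr(S_k=z)\leq C(k+1)^{-1/2}.
\end{equation}
With $\theta(z,j)=\#\{i>j:s_i-s_j=z\}$, we have $\sfa(v)=\sum_{k<h}\theta(S_k,j_{h-k})$. The average $\bar\theta(z)=N^{-1}\sum_j\theta(z,j)$ is supported in $[-2p,2p]$ and has total mass $(N-1)/2$. The differences $\theta(S_k,j_{h-k})-\bar\theta(S_k)$ are martingale increments. By~\eqref{equ:LLT}, their sum has variance at most $C\sqrt h$.

It remains to estimate $\sum_{k<h}f(S_k)$ for $f=\bar\theta-\frac{N-1}2\mu$. Since $f$ has total mass zero and $\mu$ is symmetric, the Fourier transform of $f$ is bounded by $C|\xi|+C\min(1,\rho^2\xi^2)$. Fourier inversion gives
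\[
\begin{aligned}
\sum_{k<h}\sup_z\bigl|\bbE f(z+S_k)\bigr|
&\leq C\int_{-\pi}^{\pi}\bigl(|\xi|+\min(1,\rho^2\xi^2)\bigr)\min(h,\xi^{-2})\,\rd\xi\\
&\leq C\bigl(\rho+\log(h+1)\bigr).
\end{aligned}
\]
Also $\sum_{k<h}\bbE|f(S_k)|\leq C\sqrt h$ by~\eqref{equ:LLT}. By the Markov property, the second moment of $\sum_kf(S_k)$ is at most twice the product of these two bounds. This proves the first estimate.

For the second, we use $\sfa(v)\leq N\,\#\{k<h:|S_k|\leq2p\}$. From any starting point, the contribution of $m$ consecutive times to the right-hand side has mean at most $C_1\sqrt m$. By the Markov property, its $n$-th moment is at most $n!\,(C_1\sqrt m)^n$. For $m=\lfloor(2bC_1)^{-2}\rfloor\geq1$, its exponential moment with parameter $b$ is therefore at most $2$. We conclude by dividing $[0,h)$ into at most $1+h/m$ blocks.
\end{proof}

\subsection{An invariance principle}

\begin{proposition}\label{prop:invariance}
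Let $T_d$ be a random tree with $d$ vertices, chosen either uniformly or with probability proportional to $1/k(T)$. Then
\[
\frac{(A(T_d),B(T_d))}{c_p\,d^{5/4}}\longrightarrow(\Lambda,D)
\]
in law, where $\sigma=1$. Moreover, $\sup_d\bbE\exp\bigl(b\,A(T_d)/d^{5/4}\bigr)<\infty$ for every $b>0$.
\end{proposition}

\begin{proof}
We first treat the uniform law. Then $T_d$ is a conditioned Galton--Watson tree with binomial offspring law of parameters $N$ and $1/N$, whose variance is $(N-1)/N$. The label displacements are bounded. Their global mean is $N^{-1}\sum_js_j=0$, and their global variance is $N^{-1}\sum_js_j^2=(N-1)/6$. These are the hypotheses of~\cite[Theorem~1]{Mar08}, which gives the following. List the vertices lexicographically, divide their labels by $\varrho=c_pd^{1/4}$, and divide their heights by
\[
2\sqrt{\frac{Nd}{N-1}}=\frac{6\varrho^2}{N-1}.
\]
Then the two processes, parametrized by $[0,1]$, converge jointly in law to $(\wh W,\zeta)$ in the uniform topology. By Skorokhod's theorem, we may assume almost sure convergence. It follows that $B(T_d)/(d\varrho)\to D$.

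The rescaled labels along ancestral lines also converge uniformly to the paths $W_s$. Indeed, suppose that along a subsequence the positions of a vertex and of one of its ancestors tend to $s$ and $s'$. Then $\zeta_{s'}=\min_{[s',s]}\zeta$, and hence $\wh W_{s'}=W_s(\zeta_{s'})$.

Fix $\eta>0$. Let $g_\eta(z)=\eta^{-1}\max(1-|z|/\eta,0)$, and let $\mu(z)$ be proportional to $g_\eta(z/\varrho)$. The preceding convergence implies
\[
\frac1{d\varrho}\sum_{v\in T_d}\sfa_\mu(v)\longrightarrow
3\int_0^1\rd s\int_0^{\zeta_s}g_\eta\bigl(\wh W_s-W_s(r)\bigr)\,\rd r ,
\]
where the factor $3$ arises as $\frac{N-1}{2}\cdot\frac{6}{N-1}$. As $\eta\to0$, the right-hand side tends to $\Lambda$ in $L^1$, because Brownian local time is continuous and has an integrable maximum.

Let $v$ be a uniform vertex of $T_d$, and let $h$ be its height. Given $h$, the word $v$ is uniform, since the automorphisms of the full $N$-ary tree preserve the law of $T_d$. By~\cite{ADJ13}, we have $\Pr(h\geq t\sqrt d)\leq Ce^{-ct^2}$. Lemma~\ref{lem:walk} with $\rho=\eta\varrho$ now gives
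\[
\limsup_{d\to\infty}\,\varrho^{-1}\,\bbE|\sfa(v)-\sfa_\mu(v)|\leq C\sqrt\eta .
\]
Letting $\eta\to0$ proves the joint convergence. For large $d$, Jensen's inequality and Lemma~\ref{lem:walk} bound the exponential moment by $\bbE[2^{1+Cb^2h/\sqrt d}]=O(1)$.

We turn to the biased law. By~\eqref{equ:counts}, the mean of $1/k(T_d)$ under the uniform law tends to $(N-1)/N$. The biased law thus has bounded density, and the moment bound persists. It suffices to show that, under the uniform law, $k(T_d)$ is asymptotically independent of the rescaled pair $(A,B)$.

Consider a tree $T^0$ and a word $v=N\cdots N\,i\notin T^0$, with $i<N$, whose parent lies in $T^0$. Let $\mathsf E(T^0,v)$ be the event that deleting $v$ and its descendants from $T_d$ leaves $T^0$. Its probability is $t_{d-|T^0|}/t_d\to Q_c^{|T^0|}$. Any finite family of these events is disjoint for large $d$. Since $Y(Q_c)=N/(N-1)$, we have $Q_cY(Q_c)^{N-1}=1/N$. Summing according to the length $j$ of $v$, we obtain
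\[
\sum_{(T^0,v)}Q_c^{|T^0|}=(N-1)\sum_{j\geq1}N^{-j}=1 .
\]
On $\mathsf E(T^0,v)$, we have $k(T_d)=k(T^0)$, and the subtree $T'$ rooted at $v$ is uniform of size $d-|T^0|$. Moreover, $A(T_d)-A(T')$ and $B(T_d)-B(T')$ are $O(d)$. Hence the conditional limit law on each of these events is that of $(\Lambda,D)$, as required.
\end{proof}

\subsection{The limit law}
To a nonzero polynomial $P=\sum P_{ij}q_1^iq_2^j$ with nonnegative coefficients, we associate the probability measure $\mathsf m_d(P)$ with mass $P_{ij}/P(1,1)$ at the point $(i,j)/(c_pd^{5/4})$.

\begin{theorem}\label{thm:law}
The measures $\mathsf m_d(P_d)$ converge weakly to the law of $(\Lambda,D)$ given $\sigma=1$, and all their exponential moments remain bounded. Consequently, the limit in Theorem~\ref{thm:A} holds, and $(\Lambda,D)$ has the same law as $(D,\Lambda)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:invariance}, the measures $\mathsf m_d(\Theta_d)$ have the stated limit, and their exponential moments in the first coordinate are bounded. By Corollary~\ref{cor:size}, $\mathsf m_d(\wt P_d)-\mathsf m_d(\Theta_d)$ has total variation $O(e^{-cd})$ and is supported in a ball of radius $O(d^{3/4})$. So $\mathsf m_d(\wt P_d)$ has the same two properties. The measure $\mathsf m_d(\wt P_d)$ is obtained from $\mathsf m_d(P_d)$ by moving mass a distance $O(d^{-1/4})$, because $\sum_m[\gamma_m]_{q_1}$ has degree less than $d$ and value $d$ at $q_1=1$. Hence both properties pass to $\mathsf m_d(P_d)$.

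The symmetry of $\Omega_d$ gives $P_d(1,q)=d^{-1}[d]_q\,P_d(q,1)$, which bounds the exponential moments in the second coordinate. The Laplace transforms therefore converge locally uniformly on $\bbC^2$. Since $[d]_{q_2}/d\to1$ in this scaling, we may replace $P_d$ by $\Omega_d$. The limit is symmetric because each $\Omega_d$ is.
\end{proof}

Combining the symmetry with Lemma~\ref{lem:moments}, we obtain
\begin{equation}\label{equ:moments}
\bbE[(\Lambda+D)^k]\leq C^k\,\Gamma(1+3k/4).
\end{equation}

\section{Double-scaling limits and Borel summation}\label{sec:ds}

We now sum over the degree. In the double-scaling limit, $\delta^4d$ becomes the area of the Brownian sphere.

\subsection{The double-scaling limit}
By Corollary~\ref{cor:size}, the series~\eqref{equ:BPS} converges for $|Q|<Q_c$ and $|q_1|,|q_2|<1$. When $|q_i|=1$, its terms with $r\geq2$ have small or vanishing denominators, but its part with $r=1$,
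\[
F^{\mathrm{BPS}}\coloneqq-\frac{1}{(1-q_1)(1-q_2)}\sum_{d\geq1}\Omega_d(q_1,q_2)\,Q^d,
\]
is still defined for $q_1,q_2\neq1$.

\begin{theorem}\label{thm:ds}
Let $\re\tau>0$, make the substitution~\eqref{equ:scaling}, and let $\delta\downarrow0$.
\begin{enumerate}[(i)]
\item If $\re\ep_i\geq0$ and $\ep_1\ep_2\neq0$, then $\ep_1\ep_2\,\partial_\tau^3F^{\mathrm{BPS}}\to\frac23\partial_\tau u$.
\item If $\re\ep_i>0$, then $\ep_1\ep_2\,\partial_\tau^3\log Z_p\to\frac23\partial_\tau u$.
\item Expand each term of~\eqref{equ:BPS} in $\ep_1,\ep_2$. Then $\ep_1\ep_2\,\partial_\tau^3\log Z_p\to\frac23\partial_\tau\wh u$ coefficientwise.
\end{enumerate}
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{equ:Riemann}
\ep_1\ep_2\,\partial_\tau^3F^{\mathrm{BPS}}=(1+O(\delta^5))\,c_p^2\,\delta^2\sum_dd^3\,\Omega_d(q_1,q_2)\,Q_c^d\,e^{-\delta^4d\tau}.
\end{equation}
Since $\|\Omega_d\|=O(Q_c^{-d})$, the range $d>\delta^{-9/2}$ contributes $o(1)$. In the remaining range, $|[d]_{q_2}|\geq d/2$ for small $\delta$. The positivity of $P_d$ then gives
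\[
|\Omega_d(q_1,q_2)|\leq2\,\Omega_d(1,1)\leq Cd^{-7/2}Q_c^{-d}.
\]
Thus~\eqref{equ:Riemann} is a Riemann sum in $t=\delta^4d$, dominated by $Ct^{-1/2}e^{-t\re\tau}$. By Corollary~\ref{cor:size} and Theorem~\ref{thm:law}, it converges to
\[
c_p^2\kappa_p\int_0^\infty t^{-1/2}e^{-\tau t}\,\bbE\bigl[e^{-t^{5/4}(\ep_1\Lambda+\ep_2D)}\bigr]\rd t .
\]
The constant $c_p^2\kappa_p=1/(3\sqrt{2\pi})$ is independent of $p$, and the expression equals $\frac23\partial_\tau u$. This proves (i).

For (ii), we use $|1-q_i^r|\geq1-|q_i|\geq c\,\delta^5$. The terms with $r\geq2$ contribute at most
$C\delta^{2}\sum_{d\geq1,\,r\geq2}(dr)^3Q_c^{d(r-1)}=O(\delta^2)$.

For (iii), a Taylor coefficient of order $k$ of these terms satisfies the same bound with an extra factor $(rd^2)^k$ in the sum, so it is again $O(\delta^2)$. For $r=1$, the Taylor coefficients in Theorem~\ref{thm:A} converge as $d\to\infty$ and are therefore bounded. Each coefficient of the sum in~\eqref{equ:Riemann} is thus a Riemann sum dominated by $Ct^{5k/4-1/2}e^{-t\re\tau}$, and we conclude as before.
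\end{proof}

\subsection{Borel summability}

\begin{proposition}\label{prop:Borel}
Let $\re\tau>0$ and $\re\ep_i\geq0$, and put $|\ep|=\max_i|\ep_i|$. For $k\geq1$, the difference between $u$ and the first $k$ terms of~\eqref{equ:uhat} is at most
\[
C^k\,k!\,|\ep|^k\,(\re\tau)^{(2-5k)/4}
\]
in absolute value. The summability assertions of Theorem~\ref{thm:B} follow.
\end{proposition}

\begin{proof}
For $\re z\geq0$, the remainder of $e^{-z}$ after $k$ Taylor terms is at most $|z|^k/k!$. Integrating over $\sigma$ in~\eqref{equ:u} gives the terms of~\eqref{equ:uhat}, with a remainder bounded by
\[
\frac{\Gamma\bigl(\frac{5k-2}4\bigr)}{2\sqrt{2\pi}\,k!}\,|\ep|^k\,\bbE[(\Lambda+D)^k]\,(\re\tau)^{(2-5k)/4}.
\]
The estimate follows from~\eqref{equ:moments}. In the variable $\tau^{-5/4}$, it is a Gevrey-$1$ estimate on each closed subsector of a sector of opening $5\pi/4>\pi$. By Watson's theorem (see~\cite{Sok80}), the series is Borel summable to $\tau^{-1/2}u$ in the directions $(-\pi/8,\pi/8)$.

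Any two complex numbers lie in a common closed half-plane through the origin. Since the series depends only on $\ep_1\tau^{-5/4}$ and $\ep_2\tau^{-5/4}$, a rotation reduces the general case to this one.
\end{proof}

\section{The quantum Painlev\'e I equation}\label{sec:qPI}

In this section, we derive a system of Schwinger--Dyson equations from~\eqref{equ:qPI}. We then show that the Brownian snake stopped at a wall solves the same system. The spatial position of the snake plays the role of time in~\eqref{equ:qPI}. We write $\nu\coloneqq-3\ep_1$ and $a\coloneqq\sqrt{\tau/2}$, and we take $x,\tau>0$ unless stated otherwise.

\subsection{The formal solution}\label{subsec:formal}
If $\Psi$ solves~\eqref{equ:qPI}, then $w=\nu\,\partial_x\log\Psi$ satisfies
\begin{equation}\label{equ:Burgers}
\ep_2w_\tau+ww_x+\tfrac\nu2w_{xx}=4x^2-2\tau .
\end{equation}
Conversely, given a solution $w$, put
\begin{equation}\label{equ:energy}
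\calE\coloneqq\tfrac12w^2+\tfrac\nu2w_x-\tfrac43x^3+2\tau x .
\end{equation}
Then $\calE_x=-\ep_2w_\tau$, so the equation
\begin{equation}\label{equ:Psi}
3\ep_1\ep_2\,\rd\log\Psi=\calE\,\rd\tau-\ep_2w\,\rd x
\end{equation}
defines a solution of~\eqref{equ:qPI}, uniquely up to a constant factor.

The spectral curve of pure gravity is the nodal cubic $w^2=\frac83(x-a)^2(x+2a)$. We choose the sheet
\[
w_0\coloneqq-\sqrt{8/3}\,(x-a)\sqrt{x+2a}.
\]
There is a unique formal solution $w=w_0+O(\ep_1,\ep_2)$ of~\eqref{equ:Burgers} whose coefficients are smooth for $x,\tau>0$. Indeed, each new coefficient $f$ satisfies $(w_0f)_x=g$, where $g$ is determined by lower-order terms. Since $w_0$ has a simple zero at $x=a$, the only smooth solution is $f=w_0^{-1}\int_a^xg$. We denote the resulting WKB solution by $\wh\Psi$. Until Theorem~\ref{thm:exact}, the letters $w$ and $\calE$ refer to this formal solution.

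\subsection{Schwinger--Dyson equations}
Let $\Phi_y=\Phi_y(x,\tau)$, $y\geq0$, be the flow of the vector field $w_0\partial_x$. It multiplies the coordinate
\[
\frac{\sqrt{x+2a}-\sqrt{3a}}{\sqrt{x+2a}+\sqrt{3a}}
\]
by $e^{-\sqrt{8a}\,y}$. Thus $\Phi_y$ lies between $x$ and $a$, and $\partial_y^2\Phi_y=4\Phi_y^2-2\tau$. Locally uniformly in $(x,\tau)$, all $(x,\tau)$-derivatives of $\Phi_y$ are bounded in $y$, and those of $\partial_x\Phi_y$ are $O(e^{-cy})$.

On formal series in $\ep_1,\ep_2$ with smooth coefficients, we consider the operator
\[
\calA\coloneqq\ep_2\partial_\tau+w\,\partial_x+\tfrac\nu2\partial_x^2=w_0\partial_x+\calA'.
\]
With $\sfS^0_yf=f(\Phi_y,\tau)$, we define its semigroup by the Dyson series
\[
\sfS_y\coloneqq\sum_{k\geq0}\int_{0<y_1<\dots<y_k<y}\sfS^0_{y_1}\calA'\,\sfS^0_{y_2-y_1}\cdots\calA'\,\sfS^0_{y-y_k}\,\rd y_1\cdots\rd y_k .
\]
The sum is finite at each order, since $\calA'=O(\ep_1,\ep_2)$. We have $\partial_y\sfS_y=\calA\sfS_y=\sfS_y\calA$ and $\sfS_y1=1$. As operators, $\sfS_y\tau=(\tau+\ep_2y)\sfS_y$.

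The coefficients of $\sfS_yf$ and their derivatives grow at most polynomially in $y$. Moreover, $\partial_x\sfS^0_y=(\partial_x\Phi_y)\,\sfS_y^0\partial_x$, and $\partial_x\calA'f$ is a differential operator applied to $\partial_xf$. Moving $\partial_x$ through the Dyson series, we find that
\begin{equation}\label{equ:decay}
\partial_x^j\,\sfS_yf\longrightarrow0\quad\text{coefficientwise as }y\to\infty,\qquad j\geq1 .
\end{equation}

Fix $(x,\tau)$. We consider families of formal series $K(y;z_I)$, indexed by finite sets $I$ and symmetric in $z_I=(z_i)_{i\in I}$, where $y,z_i\geq0$. We call such a family \emph{admissible} if the following conditions hold.
\begin{enumerate}[(a)]
\item The coefficients are continuous and have polynomial growth.
\item At $\ep_1=\ep_2=0$, we have $K(y;\varnothing)=\Phi_y$, and $K(y;z_I)=0$ for $I\neq\varnothing$.
\item We have $K(0;\varnothing)=x$, and $K(0;z_I)=0$ for $I\neq\varnothing$.
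\item Each monomial in $\ep_1,\ep_2$ occurs for only finitely many values of $|I|$.
\end{enumerate}
The Schwinger--Dyson equations are the following identities of distributions in $y>0$:
\begin{equation}\label{equ:SD}
\begin{aligned}
\partial_y^2K(y;z_I)={}&4K(y;y,z_I)+4\sum_{J\subset I}K(y;z_J)K(y;z_{I\setminus J})\\
&-2(\tau+\ep_2y)\,\mathbf 1_{I=\varnothing}-\nu\,\delta(y-z_I)\,\mathbf 1_{|I|=1}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:SD}
The system~\eqref{equ:SD} has exactly one admissible solution, and it satisfies $K(y;\varnothing)=\sfS_yx$.
\end{proposition}

\begin{proof}
Suppose that two admissible solutions differ. Choose a monomial of least degree at which they differ and, using (d), a largest $I$ for this monomial. By (b) and (c), the difference $f$ of the two coefficients satisfies $f''=8\Phi_yf$ and $f(0)=0$. Since $\Phi_y\geq\min(x,a)>0$, a nonzero solution grows exponentially. This contradicts (a).

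For existence, define symmetric functions by $M(\varnothing)=1$ and
\[
M(y_1,\dots,y_n)\coloneqq\sfS_{y_1}x\,\sfS_{y_2-y_1}x\cdots\sfS_{y_n-y_{n-1}}x,\qquad y_1\leq\dots\leq y_n .
\]
Differentiation in $y_i$ replaces the corresponding factor by its commutator with $\calA$. By~\eqref{equ:Burgers},
\[
[\calA,x]=w+\nu\partial_x,\qquad[\calA,w+\nu\partial_x]=4x^2-2\tau,\qquad[x,w+\nu\partial_x]=-\nu .
\]
The last commutator gives the jump of the first derivative when one time crosses another. Hence
\[
\partial_y^2M(y,z_I)=4M(y,y,z_I)-2(\tau+\ep_2y)M(z_I)-\nu\sum_{i\in I}\delta(y-z_i)M(z_{I\setminus\{i\}}).
\]
Let $K$ be the cumulants of $M$, defined by $M(y,z_I)=\sum_{J\subset I}K(y;z_J)M(z_{I\setminus J})$. Substituting this relation and inducting on $|I|$ gives~\eqref{equ:SD}. Conditions (a)--(c) follow directly from the definition of $M$.

To check (d), replace the $i$-th factor $x$ in $M$ by $x-c_i$, where $c_i$ is the value of $\Phi_{y_i}$ at the fixed point $(x,\tau)$. This does not change the cumulants of order at least two. We follow orders of vanishing along the trajectory of that point. Each factor $x-c_i$ raises the order by one, $\sfS^0$ preserves it, and $\calA'$ lowers it by at most two. So the modified $n$-point moments, and hence the $n$-point cumulants for $n\geq2$, have order at least $n/2$ in $\ep_1,\ep_2$.
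\end{proof}

\subsection{The snake above a wall}
We work under $\bbN_y$ with $y>0$. We write $\int^\circ\rd s$ for integration over those $s$ for which the path $W_s$ stays positive, and we put $\sigma^\circ=\int^\circ\rd s$. Let $\calZ$ be the mass of the exit measure from $(0,\infty)$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Under $\bbN_y(\rd W)\,\rd s$, the lifetime $\zeta_s$ is distributed by Lebesgue measure, and $W_s$ is a Brownian path of that duration. Given $W_s$, the subtrees branching off it form a Poisson process of intensity $4\,\rd r\,\bbN_{W_s(r)}$. If $W_s$ stays positive, then $\calZ$ and $\sigma^\circ$ are sums over these subtrees~\cite[Chapters~IV and~V]{LG99}.
\item[(F2)] The events $\{\calZ>0\}$ and $\{W_*\leq0\}$ agree almost everywhere and have measure $3/(2y^2)$. Given the snake stopped at $0$, its excursions beyond $0$ form a Poisson process of intensity $\calZ\,\bbN_0$~\cite{LG95,LG99}.
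\item[(F3)] The function $\bbN_y[1-e^{-x\calZ-\tau\sigma^\circ}]$ is the solution of $f''=4f^2-2\tau$ that moves monotonically from $f(0)=x$ to $f(\infty)=a$~\cite[Section~4]{CLG16}. It therefore equals $\Phi_y$.
\end{enumerate}
We define
\[
H\coloneqq x\calZ+\int^\circ\bigl(\tau+3\ep_1\lambda(W_s)+\ep_2\wh W_s\bigr)\rd s,
\]
and we let $U(y)$ be the Taylor series of $\bbN_y[1-e^{-H}]$ in $\ep_1,\ep_2$.

Let $\beta$ be Brownian motion killed at $0$, and also at rate $4\Phi_z$ when at $z$. Its Green function $G$ is continuous and satisfies
\[
(\partial_y^2-8\Phi_y)\,G(y,z)=-2\delta(y-z),\qquad G(0,z)=0,\qquad0\leq G(y,z)\leq Ce^{-c|y-z|}.
\]
We set $\Gamma_0(y;\varnothing)=0$ and $\Gamma_0(y;z)=G(y,z)$. In all other cases, we define $\Gamma_k(y;z_I)$ by induction on $2k+|I|$:
\begin{equation}\label{equ:Gamma}
\begin{aligned}
\Gamma_k(y;z_I)&\coloneqq\int_0^\infty G(y,y')\bigl(\Upsilon_k(y';z_I)+k\,\Gamma_{k-1}(y';y',z_I)\bigr)\rd y',\\
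\Upsilon_k(y;z_I)&\coloneqq2\sum_{l=0}^k\sum_{J\subset I}\binom kl\Gamma_l(y;z_J)\,\Gamma_{k-l}(y;z_{I\setminus J}).
\end{aligned}
\end{equation}
By induction, these kernels are continuous, symmetric in $z_I$, and bounded by $C\exp(-c\sum_i|y-z_i|)$, with constants depending on $k$ and $|I|$. Replacing an argument $z_i$ by a function $g_i$ means integration against $g_i(z_i)\,\rd z_i$.

\begin{lemma}\label{lem:snake}
Let $k+|I|\geq1$, and let $g_i\geq0$ be continuous functions of polynomial growth. Then
\[
\bbN_y\Bigl[e^{-x\calZ-\tau\sigma^\circ}\Bigl(\int^\circ\lambda(W_s)\,\rd s\Bigr)^k\prod_{i\in I}\int^\circ g_i(\wh W_s)\,\rd s\Bigr]=\Gamma_k(y;g_I).
\]
\end{lemma}

\begin{proof}
Let $\oplus$ denote concatenation of paths. For a positive path $\alpha$ and nonnegative functionals $f,f_j$ on paths, put
\[
\mathcal Gf(\alpha)=\bbE\int_0^{T}f(\alpha\oplus\beta_{[0,r]})\,\rd r,\qquad
m_J(\alpha)=\bbN_{\wh\alpha}\Bigl[e^{-x\calZ-\tau\sigma^\circ}\prod_{j\in J}\int^\circ f_j(\alpha\oplus W_s)\,\rd s\Bigr],
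\]
where $\beta$ starts at $\wh\alpha$ and $T$ is its lifetime. Choose $j_0\in J$, apply (F1) to the path carrying $f_{j_0}$, and group the other indices according to the subtrees in which they lie. By (F3), the unmarked subtrees produce the killing rate $4\Phi$. Thus
\[
m_J(\alpha)=\bbE\int_0^{T}\rd r\,f_{j_0}(\alpha\oplus\beta_{[0,r]})
\sum_{\mathcal P}\prod_{J'\in\mathcal P}4\int_0^rm_{J'}(\alpha\oplus\beta_{[0,r']})\,\rd r',
\]
where $\mathcal P$ runs over the set partitions of $J\setminus\{j_0\}$. The Markov property at the smallest of the times $r'$ gives
\begin{equation}\label{equ:firstbranch}
m_{\{j\}}=\mathcal Gf_j,\qquad m_J=\mathcal G\Bigl(2\sum_{\varnothing\neq J'\subsetneq J}m_{J'}\,m_{J\setminus J'}\Bigr)\quad\text{for }|J|\geq2 .
\end{equation}

We take $k$ of the $f_j$ equal to $\lambda$ and the others equal to the $g_i$ evaluated at the endpoint, and we induct on $k+|I|$. The case $k=0$, $|I|=1$ is the definition of $G$. For $k=1$ and $I=\varnothing$, the occupation formula gives $\int_0^T\lambda(\beta_{[0,r]})\,\rd r=\frac12\int L_{\beta_{[0,T]}}(z)^2\,\rd z$. By Kac's moment formula, its mean is $\int G(y,z)G(z,z)\,\rd z=\Gamma_1(y;\varnothing)$.

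Let $k+|I|\geq2$. For paths with continuous occupation densities, we have
\[
\lambda(\alpha\oplus\alpha')=L_\alpha(\wh{\alpha'})+\lambda(\alpha').
\]
We expand each factor $\lambda$ accordingly and apply the induction hypothesis, with $L_\alpha$ among the test functions. The argument of $\mathcal G$ in~\eqref{equ:firstbranch} then becomes
\[
\sum_{j=0}^k\binom kj\Upsilon_{k-j}\bigl(\wh\alpha;L_\alpha^{\otimes j},g_I\bigr).
\]
Integration against $L_\alpha$ is integration in time along $\alpha$. We order the $j$ times and use the Markov property of $\beta$. For the trivial path at $y$, this gives
\[
\sum_{j=0}^k\frac{k!}{(k-j)!}\int G(y,y_1)\cdots G(y_j,y_{j+1})\,\Upsilon_{k-j}(y_{j+1};y_1,\dots,y_j,g_I)\,\rd y_1\cdots\rd y_{j+1}.
\]
This is also the result of iterating~\eqref{equ:Gamma} until its last term disappears.
\end{proof}

\begin{proposition}\label{prop:U}
We have $U(y)=\sfS_yx$.
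\end{proposition}

\begin{proof}
With $\mathrm{id}(z)=z$, set
\[
K(y;z_I)\coloneqq\Phi_y\mathbf 1_{I=\varnothing}-\Bigl(-\frac\nu2\Bigr)^{|I|}\sum_{k,l\geq0}\frac{\nu^k(-\ep_2)^l}{k!\,l!}\,\Gamma_k(y;\mathrm{id}^{\otimes l},z_I).
\]
This family is admissible, and $K(y;\varnothing)=U(y)$ by Lemma~\ref{lem:snake}. We apply $\partial_y^2-8\Phi_y$ to $K'=K-\Phi_y\mathbf 1_{I=\varnothing}$. The initial kernel $\Gamma_0(y;z)$ contributes $-2\ep_2y\,\mathbf 1_{I=\varnothing}-\nu\delta(y-z_I)\mathbf 1_{|I|=1}$. The term $\Upsilon_k$ in~\eqref{equ:Gamma} contributes $4\sum_JK'(y;z_J)K'(y;z_{I\setminus J})$, and the term $k\Gamma_{k-1}$ contributes $4K(y;y,z_I)$. Together with $\partial_y^2\Phi_y=4\Phi_y^2-2\tau$, this gives~\eqref{equ:SD}. The claim follows from Proposition~\ref{prop:SD}.
\end{proof}

\subsection{Identification of the free energy}
For $\re x>0$, $\re\tau>0$ and $\re\ep_i\geq0$, we define
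\[
\calR\coloneqq\int_0^\infty\bbN_y\bigl[\sigma^\circ e^{-H};\,\calZ>0\bigr]\rd y,
\qquad
\calV\coloneqq2\int_0^\infty\bbN_y\bigl[\calZ\,e^{-H}\bigr]\rd y .
\]

\begin{lemma}\label{lem:RV}
These integrals converge absolutely, as do the coefficients of their Taylor series $\wh\calR,\wh\calV$ in $\ep_1,\ep_2$. For $k\geq1$, the remainders of order $k$ are bounded by $C^kk!\,|\ep|^k$, locally uniformly in $(x,\tau)$. As $x\to+\infty$, the function $\calR$ and every coefficient of $\wh\calR$ tend to zero.
\end{lemma}

\begin{proof}
Put $V=\int^\circ(3\lambda(W_s)+\wh W_s)\,\rd s$, so that $V\leq\Lambda+D$ on $\{W_*\leq0\}$. By (F2), the conditional expectation of $e^{-t\sigma}$ given the stopped snake is $e^{-\sqrt{t/2}\,\calZ-t\sigma^\circ}$. Hence, for $t>0$ and $k\geq1$,
\begin{equation}\label{equ:wall}
\bbN_y\bigl[V^ke^{-\sqrt{t/2}\,\calZ-t\sigma^\circ};\,\calZ>0\bigr]\leq\bbN_0\bigl[(\Lambda+D)^ke^{-t\sigma};\,W_*\leq-y\bigr].
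\end{equation}
The integral of the right-hand side over $y$ is $\bbN_0[\,|W_*|(\Lambda+D)^ke^{-t\sigma}]$. Scaling and $\bbN_0(W_*\leq-1)=3/2$ show that $\bbE[W_*^2]<\infty$. By the Cauchy--Schwarz inequality and~\eqref{equ:moments}, the integral is therefore at most $C^kk!^2$.

Choose $t<\re\tau$ with $\sqrt{t/2}<\re x$. The factors $\sigma^\circ$ and $\calZ$ are then absorbed by the exponential, and Taylor's formula gives the bounds for $k\geq1$. For $k=0$, the same comparison bounds $\calR$ by $\bbN_0[\,|W_*|\sigma e^{-t\sigma}]<\infty$. By (F3), $\calV$ is bounded by $2\int_0^\infty\partial_x\Phi_y(\re x,\re\tau)\,\rd y<\infty$. The last assertion follows by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:formal}
As formal series in $\ep_1,\ep_2$, we have
\begin{equation}\label{equ:key}
w_\tau=\wh\calV,\qquad\calE_\tau=2\wh u-2\ep_2\wh\calR .
\end{equation}
In particular, $3\ep_1\ep_2\,\partial_\tau^2\log\wh\Psi=\calE_\tau\to2\wh u$ coefficientwise as $x\to+\infty$.
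\end{theorem}

\begin{proof}
All identities and limits in this proof are coefficientwise. Equation~\eqref{equ:energy} and $\calE_x=-\ep_2w_\tau$ give $\calA\calE=2\ep_2x$. By Proposition~\ref{prop:U},
\begin{equation}\label{equ:balance}
\calA\,\sfS_y\calE=2\ep_2U(y),\qquad\calE=\sfS_y\calE-2\ep_2\int_0^yU(y')\,\rd y'.
\end{equation}
We differentiate the second identity in $x$ and let $y\to\infty$. By~\eqref{equ:decay}, this gives $w_\tau=2\int_0^\infty U_x\,\rd y=\wh\calV$.

The first identity in~\eqref{equ:balance} and~\eqref{equ:decay} show that $\partial_\tau\sfS_y\calE-2U(y)\to0$. Differentiating the second identity in $\tau$, we obtain
\begin{equation}\label{equ:limit}
\tfrac12\calE_\tau=\lim_{y\to\infty}\Bigl(U(y)-\ep_2\int_0^yU_\tau(y')\,\rd y'\Bigr).
\end{equation}
We split $U(y)$ and $U_\tau(y)=\bbN_y[\sigma^\circ e^{-H}]$ according to whether the snake reaches the wall. If it does not, we translate its starting point to $0$. The event becomes $\{y>-W_*\}$, and $H$ becomes
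\[
H_y=\tau\sigma+\ep_1\Lambda+\ep_2D+\ep_2(y+W_*)\sigma .
\]
On this event,
\[
1-e^{-H_y}-\ep_2\int_{-W_*}^y\sigma e^{-H_{y'}}\,\rd y'=1-e^{-\tau\sigma-\ep_1\Lambda-\ep_2D}.
\]
By Fubini's theorem, the expression inside the limit in~\eqref{equ:limit} therefore equals
\[
\begin{aligned}
&\bbN_0\bigl[1-e^{-\tau\sigma-\ep_1\Lambda-\ep_2D};\,W_*>-y\bigr]+\bbN_y\bigl[1-e^{-H};\,\calZ>0\bigr]\\
&\qquad-\ep_2\int_0^y\bbN_{y'}\bigl[\sigma^\circ e^{-H};\,\calZ>0\bigr]\rd y'.
\end{aligned}
\]
The first term tends to $\wh u$, and the third tends to $-\ep_2\wh\calR$. The constant coefficient of the second term is at most $3/(2y^2)$, and its other coefficients tend to zero by~\eqref{equ:wall}.
\end{proof}

The formal identities can now be summed.

\begin{theorem}\label{thm:exact}
Let $\ep_1,\ep_2>0$. The function
\[
w\coloneqq\frac{2u-2\ep_2\calR-2x+\frac32\ep_1\calV_x}{\calV}
\]
solves~\eqref{equ:Burgers} on $\{x>0,\ \tau>0\}$. The positive solution $\Psi$ of~\eqref{equ:qPI} defined by~\eqref{equ:Psi} satisfies
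\[
\partial_\tau^2\log\Psi=\frac{2(u-\ep_2\calR)}{3\ep_1\ep_2}\longrightarrow\frac{2u}{3\ep_1\ep_2}\qquad\text{as }x\to+\infty .
\]
\end{theorem}

\begin{proof}
Since $\calV>0$, the function $w$ is well defined and real. The two expressions
\[
\calV^2(w_\tau-\calV),\qquad\calV^3\bigl(\ep_2w_\tau+ww_x+\tfrac\nu2w_{xx}-4x^2+2\tau\bigr)
\]
are polynomials in $x,\tau,\ep_1,\ep_2$ and in $u,\calR,\calV$ and their $(x,\tau)$-derivatives. Fix $x,\tau>0$ and replace $\ep_i$ by $\hbar\ep_i$. Both polynomials are then holomorphic for $\re\hbar>0$.

By Proposition~\ref{prop:Borel}, Lemma~\ref{lem:RV} and Cauchy's estimates in $(x,\tau)$, they have uniform Gevrey-$1$ expansions on the half-disk $\{\re\hbar>0,\ |\hbar|<1\}$. These expansions vanish. Indeed, \eqref{equ:energy} gives
\begin{equation}\label{equ:Etau}
\calE_\tau=ww_\tau+\tfrac\nu2w_{\tau x}+2x ,
\end{equation}
so~\eqref{equ:key} shows that the formal solution is given by the same quotient, with $\wh u,\wh\calR,\wh\calV$ in place of $u,\calR,\calV$.

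The two polynomials are thus bounded by $C^{k+1}k!\,|\hbar|^k$ for all $k$, and hence by $Ce^{-c/|\hbar|}$. A holomorphic function of $1/\hbar$ with this decay on a half-plane vanishes identically. By analytic continuation, both polynomials vanish at $\hbar=1$. So $w$ solves~\eqref{equ:Burgers} and $w_\tau=\calV$. Equation~\eqref{equ:Etau} and the definition of $w$ now give $\calE_\tau=2u-2\ep_2\calR$. The limit follows from Lemma~\ref{lem:RV}.
\end{proof}

\subsection{Comparison with known expansions}
The following comparisons are not used in the proofs.

\begin{remark}
Solving~\eqref{equ:Burgers} to second order and applying Theorem~\ref{thm:formal} gives
\[
\wh u=\sqrt{\frac\tau2}+\frac{3(\ep_1+\ep_2)}{4(2\tau)^{3/4}}-\frac{11(\ep_1+\ep_2)^2-\ep_1\ep_2}{32\,\tau^2}+\cdots .
\]
The double-scaled free energy therefore begins with
\[
\frac1{\ep_1\ep_2}\Bigl(\frac{4\sqrt2}{45}\,\tau^{5/2}+\frac{2^{9/4}}5(\ep_1+\ep_2)\,\tau^{5/4}+\frac{11(\ep_1+\ep_2)^2-\ep_1\ep_2}{48}\log\tau\Bigr).
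\]
After a rescaling of time, these terms agree with the quantum Painlev\'e I expansion in~\cite[Equation~(4.133)]{BST25} at $a_D=\pm(\ep_1+\ep_2)/2$.
\end{remark}

\begin{remark}\label{rem:unrefined}
For $\ep_1=-\ep_2=\ep$, Theorem~\ref{thm:ds}(iii) computes the limit considered in~\cite{CGMPS07} and~\cite[Section~4]{GXZ26}, whose scaling variable is $\mathfrak z^{5/2}=\sqrt2\,\tau^{5/2}/(3\ep^2)$. In our normalization, their result is the Painlev\'e I equation
\[
2\wh u^{\,2}-\tfrac12\ep^2\,\partial_\tau^2\wh u=\tau .
\]
By~\eqref{equ:uhat}, the genus-$g$ coefficient of pure gravity is thus an explicit multiple of $\bbE[(\Lambda-D)^{2g}]$.
\end{remark}

\section*{List of notations}
\noindent
\begin{tabular}{@{}p{0.24\textwidth}p{0.72\textwidth}@{}}
$N$, $Q_c$, $c_p$ & The number $p^2$, the critical point, and the scaling constant.\\
$Z_p$, $\Omega_d$, $P_d$ & Refined partition function, BPS polynomial, and $[d]_{q_2}\Omega_d$.\\
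$A$, $B$; $\Theta_d$ & Tree statistics; their weighted generating polynomial.\\
$\sigma$, $\Lambda$, $D$ & Area and the two functionals in~\eqref{equ:functionals}.\\
$u$, $\wh u$ & The transform~\eqref{equ:u} and its Taylor series.\\
$\nu$, $a$ & $\nu=-3\ep_1$ and $a=\sqrt{\tau/2}$.\\
$\Phi_y$, $\sfS_y$ & Flow of $w_0\partial_x$ and formal semigroup of $\calA$.\\
$\calZ$, $\sigma^\circ$ & Exit mass at the wall and duration of the stopped snake.
\end{tabular}

\end{document}
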